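\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\trans}{^{\mathsf{T}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\parabold}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Extremism at Every Step-Size:\\ A Short Volume Analysis of Learning in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung and Piliouras proved that Multiplicative Weights Updates (MWU) in a generic zero-sum
game exhibits \emph{extremism}: if the step-size is small enough, a dense set of starting
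points leads to states in which both players are nearly pure.

We give a short, self-contained proof. By skew-symmetry, the Jacobian determinant of MWU is
at least one on the whole closed strategy space, and it equals one only where the sub-game
being played is trivial. Since volume cannot grow exponentially, the closure of almost every
trajectory contains such a point. From that point MWU converges to a pure profile, which
therefore lies in the closure too.

The argument needs no Taylor expansion and no choice of thresholds. It also proves more:
extremism holds for every step-size and almost every starting point, under only one of the
two original assumptions on the game. We include direct proofs of the accompanying theorems
on unavoidability and on the volume of Optimistic MWU.
\end{abstract}

\section{Introduction}

When both players of a zero-sum game learn by Multiplicative Weights Updates (MWU), their
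average strategies approach an approximate equilibrium~\cite{FS99}. The strategies they
actually play behave quite differently. Bailey and Piliouras~\cite{BP18} and
Cheung~\cite{Che18} showed that a fully mixed equilibrium repels them towards the boundary of
the strategy space. Which parts of the boundary do they approach?

Volume analysis gives an answer. Eshel and Akin~\cite{EA83} found that the continuous-time
counterpart of MWU preserves volume in suitable payoff coordinates. Cheung and
Piliouras~\cite{CP19} found that MWU itself, with a small step-size, expands volume in
zero-sum games. In~\cite{CP20} they deduced their \emph{extremism theorem}: from a dense set
of starting points, play reaches a corner, where both players are almost pure at the same
time. To our knowledge theirs is the only earlier proof of this theorem.

\parabold{Contributions and Roadmap.}
We give a simpler proof of the extremism theorem, in the stronger form shown in
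Figure~\ref{fig:compare}. The entire proof consists of Lemma~\ref{lem:skew},
Theorem~\ref{thm:unavoid} and Section~\ref{sect:pf-extremism}. Beyond elementary linear
algebra and compactness, it uses only the change of variables formula.
Section~\ref{sect:pf-recur} shows that play also keeps leaving the corners.
Section~\ref{sect:general}, which is not needed for extremism, treats the results
of~\cite{CP20} on general-sum games and on Optimistic MWU (OMWU). Theorem numbers
in~\cite{CP20} refer to its arXiv version.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \cite[Theorem 9]{CP20} & Theorem~\ref{thm:extremism} \\
\hline
No ties within a row or a column & assumed & assumed \\
No trivial $2\times2$ sub-matrix & assumed & not needed \\
Step-size & small, depending on the threshold & arbitrary \\
Starting points & a dense set & almost all \\
Visits to the corners & at least one & infinitely many \\
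\hline
\end{tabular}
\caption{The two versions of the extremism theorem.}\label{fig:compare}
\end{figure}

\parabold{Extremism (Section~\ref{sect:extremism}).}
The proof in~\cite{CP20} starts from an expansion of the Jacobian determinant in the
step-size, with an error bound from~\cite{CP19}. A variance estimate makes the leading term
beat the error until \emph{one} player is nearly pure. A further lemma times the second
player's progress through her strategies, and the thresholds are tuned so that she becomes
nearly pure before the first player recovers. Recurrence needs a regret bound and a nested
family of compact sets. Rock-Paper-Scissors needs a case analysis of its own.

Two observations remove these steps. First, the determinant has an exact product formula, so
there is no error term to beat. Second, we can pass to the closure of the trajectory, where
the sub-game being played is \emph{exactly} trivial. There MWU is solved in closed form, for
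both players at once, and no timing is required. The price is that we give no bound on the
time of the first visit; the original theorem does not assert one either.

\parabold{Unavoidability (Section~\ref{sect:unavoid}).}
The idea we keep from~\cite{CP19,CP20} is that exponential growth of volume is incompatible
with steps of bounded length. We apply it to the set of starting points that never escape a
given region, rather than to an open set. This yields ``almost every'' in place of ``dense''.

\parabold{Related Work.}
The skew-gradient form of MWU, on which Lemma~\ref{lem:skew} rests, is known; see Wibisono,
Tao and Piliouras~\cite{WTP22}. The Jacobian determinant also underlies the entropy growth
results of Cheung, Piliouras and Tao~\cite{CPT22} and of Feng, Piliouras and
Wang~\cite{FPW24}, and we claim no novelty for the fact that it is at least one. What we need
in addition is its equality case on the boundary, and injectivity at every step-size.
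Combining a vanishing quantity with the invariance of a limit set is the classical method of
LaSalle~\cite{LaS76}.

Attraction to corners is also known for \emph{random} dynamics. Bailey, Nagarajan and
Piliouras~\cite{BNP21} prove it for stochastic MWU; they too study the dynamics on faces, and
they identify the same no-ties condition. Engel and Piliouras~\cite{EP23} and Cauvin, Legacci
and Mertikopoulos~\cite{CLM25} treat noisy continuous-time learning. Those results rely on the
noise, which is absent here.

\section{Preliminary}\label{sect:prelim}

\subsection{Games}

A game is a pair $(A,B)$ of $n\times m$ payoff matrices with entries in $[-1,1]$, where
$n,m\ge2$. It is \emph{zero-sum} if $B=-A$, and a \emph{coordination game} if $B=A$. Put
$d=n+m$. The \emph{primal space} $\Delta$ is the compact set of mixed profiles $w=(x,y)$, and
its vertices are the \emph{pure profiles}. A sub-matrix of $A$ is \emph{trivial} if its
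entries have the form $A_{jk}=a_j+b_k$.

\subsection{MWU in Primal and Dual Spaces}

MWU with step-size $\ep>0$ is the map $\phi(x,y)=(x^+,y^+)$ given by
\begin{equation}\label{eq:primal}
x^+_j\;\propto\;x_j\exp\bigl(\ep[Ay]_j\bigr),\qquad
y^+_k\;\propto\;y_k\exp\bigl(\ep[B\trans x]_k\bigr).
\end{equation}
It is continuous on all of $\Delta$ and preserves supports. The \emph{trajectory} of $w^0$ is
the sequence $w^t=(x^t,y^t)=\phi^t(w^0)$, $t\ge0$.

A point $z=(p,q)$ of the \emph{dual space} $\rr^d$ represents the profile
$G(z)=(x,y)\in\interior\Delta$ with $x_j\propto e^{p_j}$ and $y_k\propto e^{q_k}$. In the dual
space MWU is the map
\[
\Phi(z)=z+\ep L\,G(z),\qquad L=\begin{pmatrix}0&A\\ B\trans&0\end{pmatrix},
\]
in the sense that $G\circ\Phi=\phi\circ G$. One step moves each dual coordinate by at most
$\ep$.

The map $z\mapsto(G(z),p_n,q_m)$ is a diffeomorphism onto $\interior\Delta\times\rr^2$. Hence
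a subset of $\interior\Delta$ is Lebesgue-null if and only if its preimage under $G$ is.
``Almost every trajectory'' refers to the starting point $w^0\in\interior\Delta$. A set of
full measure is dense.

\subsection{Jacobian and Volume of Flow}

We write $\partial\Psi$ for the Jacobian matrix of a map $\Psi$. If $\Psi:\rr^d\to\rr^d$ is
smooth and injective and $S$ is measurable, the change of variables formula states that
\begin{equation}\label{eq:cov}
\vol\Psi(S)=\int_S|\det\partial\Psi|.
\end{equation}
Differentiation gives $\partial G(z)=H(G(z))$, where
\[
H(x,y)=\begin{pmatrix}\diag(x)-xx\trans&0\\0&\diag(y)-yy\trans\end{pmatrix}.
\]
Both blocks are covariance matrices, so $H$ is symmetric and positive semidefinite. Thus
$\det\partial\Phi(z)=D(G(z))$, where
\[
D(w)=\det\bigl(I+\ep LH(w)\bigr).
\]
The function $D$ is defined and continuous on all of $\Delta$, including its boundary.

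\begin{lemma}\label{lem:skew}
In a zero-sum game, the following hold for every $\ep>0$.
\begin{enumerate}
\item The map $\Phi$ is injective.
\item $D\ge1$ on $\Delta$. If $D(x,y)=1$, then $A$ is trivial on $\supp x\times\supp y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the fact that $L$ is skew-symmetric.

(1) Suppose $\Phi(z+u)=\Phi(z)$, and put $g=G(z+u)-G(z)$. Then $u=-\ep Lg$, so
$u\trans g=0$. Also $g=\bar Hu$, where $\bar H=\int_0^1H(G(z+su))\,ds$ is positive
semidefinite. So $u\trans\bar Hu=0$, which forces $g=\bar Hu=0$, and hence $u=0$.

(2) The matrix $K=H^{1/2}LH^{1/2}$ is real and skew-symmetric. It is therefore
diagonalizable over $\mathbb C$, and its non-zero eigenvalues come in pairs $\pm i\lambda$
with $\lambda>0$. By the identity $\det(I+XY)=\det(I+YX)$,
\[
D=\det(I+\ep K)=\prod_\lambda(1+\ep^2\lambda^2)\ge1,
\]
with equality only if $K=0$. In that case $HLH=0$. The $(j,k)$ entry of the upper right block
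of $HLH$ is
\[
x_jy_k\bigl(A_{jk}-[Ay]_j-[A\trans x]_k+x\trans Ay\bigr),
\]
so $A_{jk}=[Ay]_j+([A\trans x]_k-x\trans Ay)$ whenever $x_jy_k>0$.
\end{proof}

\section{Unavoidability of MWU in Games}\label{sect:unavoid}

Play cannot stay in a region where volume expands uniformly. This holds in any game.

\begin{theorem}\label{thm:unavoid}
Suppose $\Phi$ is injective, and $D\ge c>1$ on a set $U\subset\Delta$. Then almost every
trajectory contains a point outside $U$.
\end{theorem}

\begin{proof}
For a positive integer $R$, consider the compact set
\[
S_R=\bigl\{z\in[-R,R]^d:\ D(G(\Phi^t(z)))\ge c\ \text{ for all }t\ge0\bigr\}.
\]
By the chain rule, $\det\partial(\Phi^t)\ge c^t$ on $S_R$. The set $\Phi^t(S_R)$ lies in a
cube of side $2R+2\ep t$. So~\eqref{eq:cov} gives
\[
c^t\vol S_R\;\le\;\vol\Phi^t(S_R)\;\le\;(2R+2\ep t)^d\qquad\text{for all }t,
\]
and $\vol S_R=0$. Every dual point whose primal trajectory stays in $U$ lies in some $S_R$.
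\end{proof}

\section{Extremism of MWU in Zero-Sum Games}\label{sect:extremism}

\begin{definition}
For $0<\delta<1/2$, the \emph{extremal domain} is
\[
\calE_\delta=\{(x,y)\in\Delta:\ \max_jx_j\ge1-\delta\ \text{ and }\ \max_ky_k\ge1-\delta\}.
\]
The matrix $A$ has \emph{no ties} if the entries within each row, and within each column, are
distinct. We then let $\alpha_2\in(0,2]$ be the least gap between two entries that share a
row or a column.
\end{definition}

\begin{theorem}[Extremism]\label{thm:extremism}
Let $(A,-A)$ be a zero-sum game with no ties, and let $\ep>0$. Then almost every trajectory of
MWU has a subsequence that converges to a pure profile. In particular, it visits
$\calE_\delta$ infinitely often, for every $\delta\in(0,1/2)$.
\end{theorem}

\begin{theorem}[Recurrence]\label{thm:recur}
Suppose in addition that the game has no pure Nash equilibrium, that $0<\delta<\alpha_2/4$,
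and that $\ep+\delta\le1/2$. Then almost every trajectory enters and leaves $\calE_\delta$
infinitely often.
\end{theorem}

Theorem~\ref{thm:extremism} contains \cite[Theorem 9]{CP20}, where the no-ties assumption is
Condition~(B). Rock-Paper-Scissors has no ties, so \cite[Theorem 15]{CP20} is a special case
as well.

Theorem~\ref{thm:recur} contains \cite[Theorem 10]{CP20}. Besides the hypotheses of
\cite[Theorem 9]{CP20}, which include $\delta<\alpha_2/4$, that result assumes that every
entry of $A$ differs from the value of the game by at least $r>0$, and that
$6\ep+4\delta\le r$. The first assumption excludes pure equilibria. The second gives
$\ep+\delta\le1/2$, because $r\le2$.

Some exceptional starting points must be allowed, since a fully mixed equilibrium is a fixed
point. Some restriction on ties is also needed. If each row of $A$ appears twice, the two
copies keep a constant ratio of probabilities, and no interior trajectory approaches a pure
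profile.

\subsection{Proof of Theorem~\ref{thm:extremism}}\label{sect:pf-extremism}

Apply Lemma~\ref{lem:skew} and Theorem~\ref{thm:unavoid} to the sets $\{D\ge1+1/\ell\}$, for
$\ell=1,2,\dots$. This shows that almost every trajectory satisfies $\inf_tD(w^t)=1$. Fix
such a trajectory, and let $\Omega\subset\Delta$ be its closure. The set $\Omega$ is compact,
so it contains a point $(x,y)$ with $D(x,y)=1$. Since $\phi$ is continuous,
$\phi(\Omega)\subset\Omega$.

By Lemma~\ref{lem:skew}, $A_{jk}=a_j+b_k$ on $\supp x\times\supp y$. On these supports, then,
the differences between a player's payoffs do not depend on her opponent's strategy.
So~\eqref{eq:primal} shows that $(\hat x^t,\hat y^t)=\phi^t(x,y)$ is given by
\[
\hat x^t_j\;\propto\;x_je^{\ep ta_j}\quad(j\in\supp x),\qquad
\hat y^t_k\;\propto\;y_ke^{-\ep tb_k}\quad(k\in\supp y).
\]
As $A$ has no ties, the $a_j$ are distinct and the $b_k$ are distinct. Hence $\phi^t(x,y)$
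converges to a pure profile.

This profile belongs to $\Omega$, because $\Omega$ is closed and $\phi(\Omega)\subset\Omega$.
It is not one of the points $w^t$, which are all interior. It is therefore the limit of a
subsequence of $(w^t)$. \qed

\subsection{Proof of Theorem~\ref{thm:recur}}\label{sect:pf-recur}

By Theorem~\ref{thm:extremism}, it suffices to show that no interior trajectory stays in
$\calE_\delta$ from some time on. Suppose one does. If $x^t_j\ge1-\delta$, then
\[
x^{t+1}_j\ge e^{-2\ep}(1-\delta)>1-2\ep-\delta\ge\delta,
\]
so no other entry of $x^{t+1}$ reaches $1-\delta$. The same holds for Player~2. Thus there is
a single pair $(j,k)$ with $x^t_j,y^t_k\ge1-\delta$ for all large $t$.

This pair is not an equilibrium. By symmetry we may assume that Player~1 can improve, say
$A_{j'k}\ge A_{jk}+\alpha_2$. For all large $t$,
\[
[Ay^t]_{j'}-[Ay^t]_j\ge(1-\delta)\alpha_2-2\delta\ge\alpha_2-4\delta>0.
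\]
Hence $x^t_{j'}/x^t_j\to\infty$, contradicting $x^t_j\ge1-\delta$. \qed

\section{Volume Analysis of MWU and OMWU in General Games}\label{sect:general}

The remaining theorems of~\cite{CP20} are phrased through the function
\[
C(x,y)=-\sum_{j,k}x_jy_k\bigl(A_{jk}-[Ay]_j\bigr)\bigl(B_{jk}-[B\trans x]_k\bigr)
\]
introduced in~\cite{CP19}. In this section $\|\cdot\|$ is the maximum norm or its operator
norm, and constants in $O(\cdot)$ depend only on $n$ and $m$.

Let $F=LG$, and let $M=LH(w)$, so that $M=\partial F(z)$ when $w=G(z)$. The diagonal blocks
of $M$ vanish, and its other entries are $y_k(A_{jk}-[Ay]_j)$ and
$x_j(B_{jk}-[B\trans x]_k)$. Each absolute row sum is the mean absolute deviation of a random
variable in $[-1,1]$. Therefore
\begin{equation}\label{eq:M}
\|M\|\le1,\qquad \tr M^r=0\ \text{ for odd }r,\qquad \tr M^2=-2C.
\end{equation}
In particular $F$ is $1$-Lipschitz. We shall use the series
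$\ln\det(I+X)=\sum_{r\ge1}(-1)^{r-1}\tr(X^r)/r$, valid for $\|X\|<1$.

\subsection{MWU in General-Sum Games}

For $\ep\le1/2$ the map $\Phi(z)=z+\ep F(z)$ is injective, and the series together
with~\eqref{eq:M} gives
\begin{equation}\label{eq:lnD}
\bigl|\ln D-\ep^2C\bigr|\le\sum_{r\ge2}\frac{d\,\ep^{2r}}{2r}\le d\,\ep^4.
\end{equation}
Theorem~\ref{thm:unavoid} now yields the following.

\begin{corollary}\label{cor:unavoid}
Suppose $C\ge\overline C>0$ on $U\subset\Delta$. If $\ep\le1/2$ and $d\ep^2<\overline C$, then
almost every trajectory contains a point outside $U$.
\end{corollary}

This contains the unavoidability theorem \cite[Theorem 5]{CP20}, which asks for a dense set of
escaping points in an open set $U$. Its hypothesis $\ep<\min\{1/(32n^2m^2),\overline C\}$
implies $d\ep^2<\ep<\overline C$.

\subsection{OMWU in Zero-Sum and Coordination Games}

OMWU is the recursion
\[
z^1=z^0,\qquad z^{t+1}=z^t+2\ep F(z^t)-\ep F(z^{t-1})\quad(t\ge1).
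\]
Write $z^t=\Psi_t(z^0)$. In~\cite{CP20} the memory term is handled through an auxiliary
differential equation. We instead use the standard factorization of a three-term recurrence.

\begin{lemma}\label{lem:omwu}
Let $\ep\le1/8$. Every $\Psi_t$ is injective, and $\partial\Psi_{t+1}=R_t\,\partial\Psi_t$ for
matrices $R_t$ that satisfy
\[
\ln\det R_t=-\ep^2C(G(z^t))+O(\ep^3)\qquad(t\ge2).
\]
\end{lemma}

\begin{proof}
Let $e_t$ be the distance at time $t$ between two runs, so $e_1=e_0$. If $e_t\ge e_{t-1}/2$,
then $e_{t+1}\ge(1-2\ep)e_t-\ep e_{t-1}\ge(1-4\ep)e_t\ge e_t/2$. Injectivity follows by
induction.

Put $M_t=\partial F(z^t)$, and define
\[
R_0=I,\qquad R_t=I+2\ep M_t-\ep M_{t-1}R_{t-1}^{-1}.
\]
By induction $\|R_t-I\|\le4\ep\le1/2$ and $\|R_t^{-1}\|\le2$, so these matrices are well
defined. Differentiating the OMWU recursion gives $\partial\Psi_{t+1}=R_t\,\partial\Psi_t$,
again by induction.

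Since $\|z^t-z^{t-1}\|\le3\ep$ and $\partial F$ is Lipschitz, $M_t=M_{t-1}+O(\ep)$. Hence
$R_t=I+\ep M_t+O(\ep^2)$ for $t\ge1$. For $t\ge2$ we may therefore substitute
$R_{t-1}^{-1}=I-\ep M_t+O(\ep^2)$ into the definition of $R_t$. As $M_t$ and $M_{t-1}$ have
trace zero, this gives $\tr(R_t-I)=\ep^2\tr M_t^2+O(\ep^3)$. Finally,
\[
\ln\det R_t=\tr(R_t-I)-\tfrac12\tr\bigl((R_t-I)^2\bigr)+O(\ep^3)
=\tfrac12\ep^2\tr M_t^2+O(\ep^3),
\]
and~\eqref{eq:M} completes the proof.
\end{proof}

Let $\alpha_1$ be the least possible spread (maximum minus minimum) of the numbers
$A_{jk}-a_j-b_k$ on a $2\times2$ sub-matrix, over all such sub-matrices and all real
$a_j,b_k$. Let $V_\delta$ be the set of dual points at which each player has at least two
strategies of probability greater than $\delta$.

\begin{theorem}\label{thm:volume}
Let $\alpha_1>0$ and $0<\delta<1/2$, let $\ep$ be small enough in terms of
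$n,m,\delta,\alpha_1$, and put $\gamma=\ep^2\delta^2\alpha_1^2/4$. Suppose the time-$t$ image
$S(t)$ of a measurable set $S$ lies in $V_\delta$ for all $t<T$. Then:
\begin{enumerate}
\item for MWU in $(A,A)$, \ $\vol S(T)\le(1-\gamma)^T\vol S$;
\item for OMWU in $(A,-A)$ and $T\ge2$, \ $\vol S(T)\le(1-\gamma)^{T-2}\vol S(2)$;
\item for OMWU in $(A,A)$ and $T\ge2$, \ $\vol S(T)\ge(1+\gamma)^{T-2}\vol S(2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We bound $C$ as in~\cite{CP20}. Put
$\hat A_{jk}=A_{jk}-[Ay]_j-[A\trans x]_k+x\trans Ay$. Since $\hat Ay=0$ and
$\hat A\trans x=0$, we have $C=\sum_{j,k}x_jy_k\hat A_{jk}^2$ in the game $(A,-A)$. In the game
$(A,A)$, $C$ is the negative of this sum. At a point of $V_\delta$, two entries of $\hat A$
with weights $x_jy_k>\delta^2$ differ by at least $\alpha_1$. So the sum is at least
$\delta^2\alpha_1^2/2$.

By~\eqref{eq:lnD} and Lemma~\ref{lem:omwu}, each step counted in the statement changes the
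logarithm of the Jacobian determinant by at most $-2\gamma+O(\ep^3)$ in cases (1) and (2), and
by at least $2\gamma-O(\ep^3)$ in case (3). For small $\ep$, the first bound is below
$\ln(1-\gamma)$ and the second is above $\ln(1+\gamma)$. Now apply~\eqref{eq:cov}.
\end{proof}

These are the volume bounds of \cite[Theorems 17, 16 and 12]{CP20}, respectively, with one
adjustment. The two OMWU bounds are stated there with $(1\pm\gamma)^T\vol S$, which cannot hold
at $T=1$ because $S(1)=S$. Since $S(2)=\Phi(S)$, \eqref{eq:lnD} shows that our bounds agree
with those up to a factor $1+O(\ep^2)$ that does not depend on $T$. We do not address the
OMWU analogues of unavoidability and extremism, which are discussed informally
in~\cite{CP20}.

\end{document}
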